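\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\hcf}{\mathrm{hcf}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ord}{\operatorname{ord}}

\title{Critical arboricity and $H$-factors in graphs\\ with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph of vertex arboricity $r\ge2$, and let $\theta(H)$ be the asymptotic minimum degree threshold for $H$-factors in graphs with sublinear independence number. Chen, Han, Wang and Yang proved that $1-1/ar_{cr}(H)\le\theta(H)\le1-1/r$, where $ar_{cr}(H)$ is the critical arboricity, and conjectured an analogue of the K\"uhn--Osthus theorem. We disprove their conjecture and characterise the graphs with $\theta(H)=1-1/r$. For all other graphs we show that $\theta(H)=1-1/ar_{cr}(H)$ whenever $ar_{cr}(H)\ge r-\frac13$, and that this formula fails for some such graph at every smaller value of $ar_{cr}$. We obtain the best possible bound in terms of $ar_{cr}(H)$ throughout the range $ar_{cr}(H)\ge r-\frac12$. We also prove the conjecture for a class of complete multipartite graphs that includes $K_{3,3,4}$.
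\end{abstract}

\section{Introduction}

Let $H$ and $G$ be graphs on $h$ and $n$ vertices. A family of vertex-disjoint copies of $H$ in $G$ is an \emph{$H$-tiling}, and it is an \emph{$H$-factor} if it covers $V(G)$. The minimum degree that forces an $H$-factor is well understood. Hajnal and Szemer\'edi \cite{HS} determined it for cliques, and Alon and Yuster \cite{AY} showed that $(1-1/\chi(H)+o(1))n$ suffices for every $H$. Koml\'os \cite{Kom} proved that for almost perfect tilings $\chi(H)$ can be replaced by the critical chromatic number $\chi_{cr}(H)$. Finally, K\"uhn and Osthus \cite{KO} showed that the threshold for factors is always given by one of these two parameters, and that a divisibility condition on $H$ decides which.

\subsection{Main results}

Balogh, Molla and Sharifzadeh \cite{BMS} asked how these thresholds change when $\alpha(G)=o(n)$, as in Ramsey--Tur\'an theory. Let $\theta(H)$ be the infimum of all $d\ge0$ for which there is $\alpha>0$ such that, for all large $n\in h\mathbb N$, every $n$-vertex graph $G$ with $\delta(G)\ge dn$ and $\alpha(G)\le\alpha n$ has an $H$-factor. It was shown in \cite{BMS} that $\theta(K_3)=1/2$, and Knierim and Su \cite{KS} proved that $\theta(K_t)=1-2/t$ for $t\ge4$. See \cite{CHKWY,HMWY,NP} for variants. General graphs $H$ were treated by Chen, Han, Wang and Yang \cite{CHWY}, using the following parameters.

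An \emph{acyclic partition} of $H$ is a partition of $V(H)$ into sets inducing forests. The least possible number $r$ of parts is the \emph{vertex arboricity} $ar(H)$, and acyclic partitions with $r$ parts are \emph{optimal}. We assume throughout that $r\ge2$. Let $\sigma(H)$ be the least size of a part in an optimal acyclic partition. The \emph{critical arboricity} is
\[
ar_{cr}(H)=\frac{(r-1)h}{h-\sigma(H)}\in(r-1,r].
\]
Let $\hcf_1(H)$ be the highest common factor of all differences between the sizes of two parts of an optimal acyclic partition, with $\hcf_1(H)=\infty$ if all these differences vanish. Let $\hcf_2(H)$ be the highest common factor of the orders of the components of $H$. We write $\hcf(H)=1$ if either $r\ge3$ and $\hcf_1(H)=1$, or $r=2$, $\hcf_1(H)\le2$ and $\hcf_2(H)=1$. Lastly, $f(H)=2r-1$ if some optimal acyclic partition has an independent part that is half the size of each other part, and $f(H)=2r$ otherwise. To our knowledge the following bounds are the best known for general $H$.

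\begin{theorem}[\cite{CHWY}]\label{thm:old}
If $ar(H)=r\ge2$, then $1-\frac1{ar_{cr}(H)}\le\theta(H)\le\max\{1-\frac2{f(H)},\frac12\}$. If moreover $\hcf(H)\ne1$, then $\theta(H)=1-\frac1r$.
\end{theorem}

The same authors proposed an analogue of the K\"uhn--Osthus theorem.

\begin{conjecture}[\cite{CHWY}]\label{conj}
If $\hcf(H)=1$, then $\theta(H)\le\max\{1-\frac1{ar_{cr}(H)},\frac12\}$.
\end{conjecture}

We show that a second condition on $H$ is needed. It holds automatically for proper colourings, which is why it does not appear in \cite{KO}.

\begin{defn}
A graph $H$ is \emph{flexible} if $\hcf(H)=1$ and, in some optimal acyclic partition of $H$, some vertex has no neighbour in its own part.
\end{defn}

A flexible graph has an unbalanced optimal acyclic partition, so $ar_{cr}(H)<ar(H)$. Our first result says exactly when the bound $1-1/ar(H)$ is tight.

\begin{theorem}\label{thm:dich}
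Let $ar(H)=r\ge2$.
\begin{itemize}
\item[(i)] If $H$ is not flexible, then $\theta(H)=1-\frac1r$.
\item[(ii)] If $H$ is flexible and $ar_{cr}(H)\ge r-\frac13$, then $\theta(H)=1-\frac1{ar_{cr}(H)}$.
\item[(iii)] If $H$ is flexible and $ar_{cr}(H)<r-\frac13$, then $\theta(H)<1-\frac1{r-1/3}$.
\end{itemize}
In particular, $\theta(H)<1-\frac1r$ if and only if $H$ is flexible.
\end{theorem}

Part (i) disproves Conjecture~\ref{conj}. Indeed, let $H$ be $K_7$ with one edge removed. Every optimal acyclic partition consists of a path on three vertices and two edges. Thus $\hcf(H)=1$ and $ar_{cr}(H)=14/5$, but $\theta(H)=2/3>9/14$.

Parts (ii) and (iii) follow from a more precise result. Put
\[
\Phi_r(\kappa)=\max\Big\{\kappa,\ \frac{(r+2/3)\kappa}{\kappa+1}\Big\}.
\]
This function is strictly increasing, and $\Phi_r(\kappa)=\kappa$ exactly when $\kappa\ge r-\frac13$.

\begin{theorem}\label{thm:main}
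Let $H$ be a flexible $h$-vertex graph with $ar(H)=r\ge2$, and let $r-\frac12\le\kappa<r$.
\begin{itemize}
\item[(i)] If $ar_{cr}(H)\le\kappa$, then $\theta(H)\le1-1/\Phi_r(\kappa)$.
\item[(ii)] Suppose that an optimal acyclic partition has a part $T$ with $\kappa=\frac{(r-1)h}{h-|T|}$, and that $T$ is the union of two independent sets, one of size at least $\frac h{3\kappa}$. Then $\theta(H)\le1-1/\kappa$.
\end{itemize}
\end{theorem}

Part (ii) is tight whenever $|T|=\sigma(H)$. It contains the case $f(H)=2r-1$, $r\ge3$ of Theorem~\ref{thm:old}. There we may take $\kappa=r-\frac12$, and $H$ is flexible because any vertex can be moved into the independent part. Part (i) is best possible for every rational $\kappa$, by the next proposition.

\begin{prop}\label{prop:sharp}
Let $r\ge2$, let $\kappa\in(r-1,r)$ be rational, and let $\theta^*(\kappa)$ be the supremum of $\theta(H)$ over all flexible $H$ with $ar_{cr}(H)=\kappa$. Then $\theta^*(\kappa)\ge1-1/\Phi_r(\kappa)$ if $\kappa\ge r-\frac12$, and $\theta^*(\kappa)\ge1-\frac1{r-1/2}$ if $\kappa<r-\frac12$.
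\end{prop}

Consequently, $\theta(H)=1-1/\kappa$ holds for all flexible graphs of critical arboricity $\kappa$ if and only if $\kappa\ge r-\frac13$. Particular graphs may satisfy the formula well below this range. The graph $K_{3,3,4}$ was singled out in \cite{CHWY} as an open case, and our next theorem gives $\theta(K_{3,3,4})=11/20$.

\begin{theorem}\label{thm:multi}
Let $r\ge3$ and let $H$ be a complete $r$-partite graph with at least $r$ vertices in each class. Then $\theta(H)=1-1/ar_{cr}(H)$.
\end{theorem}

We do not determine $\theta^*(\kappa)$ for $\kappa<r-\frac12$, nor $\theta(H)$ for every graph in Theorem~\ref{thm:dich}(iii). The latter task contains a classical problem. The \emph{Ramsey--Tur\'an density} of $F$ is $\pi(F)=\lim_{\alpha\to0}\limsup_{n\to\infty}\mathrm{RT}(n,F,\alpha n)/\binom n2$, where $\mathrm{RT}(n,F,\alpha n)$ is the maximum number of edges in an $F$-free $n$-vertex graph with independence number at most $\alpha n$.

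\begin{prop}\label{prop:RT}
If $H_t$ is obtained from $F$ by adding $t$ isolated vertices, then $\theta(H_t)\to\pi(F)$ as $t\to\infty$.
\end{prop}

So a formula for all flexible graphs would give the Ramsey--Tur\'an density of every graph. As far as we know, even the value of $\pi(K_{2,2,2})$, a question going back to \cite{EHSS}, has not been found.

\subsection{Proof strategy}

As in \cite{CHWY,KS}, we combine the regularity lemma with absorption, using the following notions from \cite{NP}.

\begin{defn}
A set $A\subseteq V(G)$ is \emph{$\xi$-absorbing} if $G[A\cup U]$ has an $H$-factor for every $U\subseteq V(G)\setminus A$ with $|U|\le\xi n$ and $|A\cup U|\in h\mathbb N$. An \emph{$(H,t)$-absorber} for an $h$-set $S$ is a set $A_S$ of $ht$ vertices outside $S$ such that $G[A_S]$ and $G[A_S\cup S]$ both have $H$-factors.
\end{defn}

We reduce the problem to three properties of the reduced multigraph, which concern space, covering and divisibility; compare the framework of Lang \cite{Lang}. Absorbers are obtained from the last two by the lattice-based method of Han \cite{Han}, with connectors as in \cite{HMWY,LM}.

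The main work is the space property. We need a perfect fractional tiling by the $K_{2r}$-embeddable structures of Knierim and Su \cite{KS}, which we call frames. Their tiling result, which is also used in \cite{CHWY}, loads each frame evenly, whereas we must give one forest less mass than the others. We use linear programming duality, which was applied to Koml\'os's theorem in \cite{HHP}. A failure yields a weight function on the clusters. Exchange arguments then give a cluster of weight zero with too many non-neighbours, unless some cheapest frame has one special shape. This shape does occur in constructions based on the Bollob\'as--Erd\H os graph. We handle it by averaging over the clusters of weight zero, with coefficients given by a quadratic programme of Motzkin--Straus type \cite{MS}. The constant $\frac13$ arises in this step.

\subsection{Basic notation and organization}

To \emph{join} two vertex sets is to add all edges between them. For a vector $g$ indexed by vertices we write $g(S)=\sum_{x\in S}g_x$, and $|g|$ for the sum of all its entries. The unit vectors are $\mathbf u_x$. We write $\beta\ll\gamma$ to mean that $\beta>0$ is sufficiently small in terms of $\gamma$.

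Section~\ref{sec:lower} contains the constructions. In Section~\ref{sec:main} we deduce the upper bounds from four lemmas. The two lemmas on tilings are proved in Section~\ref{sec:tile}, and the two on absorption in Section~\ref{sec:abs}.

\section{Proofs of Theorem~\ref{thm:dich}(i) and Propositions~\ref{prop:sharp} and~\ref{prop:RT}}\label{sec:lower}

We use two classical graphs.

\begin{lemma}[\cite{Erd}]\label{lem:erd}
For all $h\in\mathbb N$, $\eps>0$ and large $m$, there is an $m$-vertex graph with girth greater than $h$ and independence number at most $\eps m$.
\end{lemma}

\begin{lemma}[\cite{BE}; see also {\cite[Section 8]{FLZ}}]\label{lem:BE}
For every $\eps>0$ there are arbitrarily large $m$ and $K_4$-free graphs with vertex partition $X\cup Y$, $|X|=|Y|=m$, such that the independence number is at most $\eps m$ and each vertex has at least $(\frac12-\eps)m$ neighbours in the other part.
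\end{lemma}

We call the graphs in Lemma~\ref{lem:erd} \emph{Erd\H os graphs}. Our first construction has a vertex that lies in no copy of $H$. Obstructions of this kind appear for clique factors in \cite{CHKWY}.

\begin{proof}[Proof of Theorem~\ref{thm:dich}(i)]
By Theorem~\ref{thm:old} we need only the lower bound, and only when every vertex has a neighbour in its own part in every optimal acyclic partition. Join $r$ Erd\H os graphs on sets $V_1,\dots,V_r$ of almost equal size. Pick $v\in V_1$ and delete the edges at $v$ inside $V_1$. The resulting graph $G$ has $\delta(G)\ge(1-1/r)n-1$ and $\alpha(G)\le\eps n$. The sets $V_i$ cut any copy of $H$ into an optimal acyclic partition, so no copy contains $v$.
\end{proof}

The next two constructions use Lemma~\ref{lem:BE}. An unbalanced version of that graph was used as a barrier to triangle tilings in \cite{BMMM}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
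Put $s=\kappa-r+1$ and take a large integer $\ell$ with $s\ell\in\mathbb N$. Let $F_1$ be a matching with $\ell-1$ edges, let $F_2,\dots,F_{r-1}$ be matchings with $\ell$ edges, and let $F_r$ be a matching with $s\ell$ edges. Join these $r$ graphs to form $H_0$, and add two isolated vertices to form $H$. Then $h=2\kappa\ell$.

An induced forest of $H_0$ either lies in one $F_j$, or consists of one vertex and an independent set from another $F_j$. In the second case it has at most $\ell+1$ vertices. So $r-1$ induced forests cover at most $|F_1|+\dots+|F_{r-1}|$ vertices of $H_0$. It follows that $ar(H)=r$, $\sigma(H)=2s\ell$ and $ar_{cr}(H)=\kappa$. Moving an isolated vertex between parts shows that $H$ is flexible. If $\kappa\ge r-\frac13$, we are done by Theorem~\ref{thm:old}.

Suppose that $r-\frac12\le\kappa<r-\frac13$. Fix $\rho$ with $\kappa<\rho<\Phi_r(\kappa)$, and let $\ell$ be large in terms of $\rho$. Take a graph from Lemma~\ref{lem:BE} on a set $W$ of size $2m$, Erd\H os graphs on sets $V_3,\dots,V_r$ of size $\lfloor3m/2\rfloor$, and a clique $U$ of size $\frac32(\rho-r+\frac23)m+O(1)$. Join all these sets to form $G$, choosing $|U|$ so that $h$ divides $n=\frac32\rho m+O(1)$. For large $m$ we have $\delta(G)\ge(1-1/\rho-\eps)n$ and $\alpha(G)\le\eps n$.

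Define the \emph{score} of a vertex set $S$ as $|S\cap W|-|S\cap U|$. We claim that every copy of $H$ has score at most $2\ell+C$, where $C$ depends only on $r$. The copy of $H_0$ meets each $V_i$ in an induced forest. So after discarding at most $r-2$ matching edges, each $V_i$ meets the remaining edges of at most one $F_j$. Let $e_j$ be a remaining edge of $F_j$ of maximum score $b_j\in\{-2,\dots,2\}$. It suffices to show that
\begin{equation}\label{eq:score}
b_1+\dots+b_{r-1}+sb_r\le2.
\end{equation}
A clique has at most three vertices in $W$ and at most two in each $V_i$. So its score is at most $3$, and at most $2$ if it has four or more vertices in $W\cup U$. The edges $e_1,\dots,e_r$ span a $K_{2r}$, whence $b_1+\dots+b_r\le2$. This gives \eqref{eq:score} if $b_r\ge0$. If $b_r=-2$, the left side is at most $3-2s\le2$. If $b_r=-1$, then $e_r$ meets some $V_i$, which $e_1,\dots,e_{r-1}$ must avoid. These edges then have at least four ends in $W\cup U$, so $b_1+\dots+b_{r-1}\le2$. This proves the claim.

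An $H$-factor would therefore give $(|W|-|U|)/n\le(2\ell+C)/(2\kappa\ell)$. As $m\to\infty$, the left side tends to $(r+\frac23)/\rho-1>1/\kappa$. This is a contradiction for large $\ell$. Hence $\theta(H)\ge1-1/\rho$, and we let $\rho\to\Phi_r(\kappa)$.

Now suppose that $\kappa<r-\frac12$. Fix a small $\gamma>0$ and take $\ell$ with $\gamma h>2r$. In a graph from Lemma~\ref{lem:BE}, keep $Y$ and a set $X'\subseteq X$ of size $\lceil\gamma m\rceil$. Add a clique $U$ of size $m/2+O(1)$, joined to $Y$ and with no edges to $X'$. Then add $r-2$ Erd\H os graphs of order $m$, each joined to everything else. Choose $|U|$ so that $h$ divides $n=(r-\frac12+\gamma)m+O(1)$. The resulting graph $G$ has $\delta(G)\ge n-(1+\gamma+\eps)m-O(1)$ and $\alpha(G)\le\eps n$. No vertex of $X'$ lies in a $K_{2r}$, whereas every vertex of $H_0$ does. So an $H$-tiling covers at most $2n/h<|X'|$ vertices of $X'$. Thus $\theta(H)\ge1-(1+\gamma)/(r-\frac12+\gamma)$, and we let $\gamma\to0$.
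\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:RT}]
Let $t\ge1$ and $h=|F|+t$. If $\delta(G)\ge(\pi(F)+|F|/h+\eps)n$ and $\alpha(G)/n$ is small, we can greedily remove $n/h$ copies of $F$, and these extend to an $H_t$-factor. Conversely, take an $F$-free graph of density at least $\pi(F)-\eps$ with arbitrarily small independence ratio. Repeatedly deleting a vertex of minimum degree gives an induced subgraph on $n'=\Omega_\eps(n)$ vertices with minimum degree at least $(\pi(F)-2\eps)n'$. Deleting fewer than $h$ further vertices makes its order divisible by $h$. Hence $\pi(F)\le\theta(H_t)\le\pi(F)+|F|/h$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:multi}}\label{sec:main}

\subsection{Proof of the main results}

All our multigraphs are loopless and have multiplicity at most two. For vertices $x,y$ of a multigraph $R$, put
\[
c(x,y)=\begin{cases}0&\text{if $xy$ is a double-edge},\\ 1/2&\text{if $xy$ is a single-edge},\\ 1&\text{if $x$ and $y$ are non-adjacent}.\end{cases}
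\]
A vertex is non-adjacent to itself, so $c(x,x)=1$. For vectors $\lambda,g$ on $V(R)$, write $c(y,g)=\sum_xc(y,x)g_x$ and $c(\lambda,g)=\sum_y\lambda_yc(y,g)$. A \emph{double clique} is a set in which all pairs are double-edges. For $\rho>1$, a $k$-vertex multigraph is \emph{$\rho$-dense} if $\sum_yc(x,y)<k/\rho$ for every vertex $x$.

\begin{defn}
A \emph{placement} of $H$ in $R$ is a map $\psi:V(H)\to V(R)$ such that, for each component $C$ of $H$,
\begin{itemize}
\item $\psi(C)$ is a clique, and each \emph{fibre} $C\cap\psi^{-1}(x)$ induces a forest;
\item if the fibres of $C$ over distinct $x,y$ both span an edge, then $xy$ is a double-edge.
\end{itemize}
The \emph{load} of $\psi$ is the vector $(|\psi^{-1}(x)|)_{x\in V(R)}$. A \emph{pivot at $x$} is a pair $(\psi,a)$, where $\psi$ is a placement and $a\in V(H)$ satisfies $\psi(a)=x\notin\psi(N_H(a))$. Its \emph{link} is $\psi(N_H(a))$.
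\end{defn}

\begin{defn}
A number $\rho>1$ is \emph{admissible} for $H$ if the following hold in every $\rho$-dense multigraph $R$, where $k=|V(R)|$.
\begin{itemize}
\item[(A1)] The all-ones vector is a non-negative linear combination of loads.
\item[(A2)] There is a pivot at every vertex. For every $N\subseteq V(R)$ with $|N|<k/\rho$, there is a pivot whose link avoids $N$.
\item[(A3)] The subgroup $\Lambda$ of $\mathbb Z^{V(R)}$ generated by the loads contains every $\mathbf u_x-\mathbf u_y$.
\end{itemize}
\end{defn}

The first two lemmas transfer these properties to graphs.

\begin{lemma}\label{lem:almost}
Let $\rho$ be admissible for $H$ and let $\mu,\xi>0$. There is $\alpha>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/\rho+\mu)n$ and $\alpha(G)\le\alpha n$ has an $H$-tiling missing at most $\xi n$ vertices.
\end{lemma}

\begin{lemma}\label{lem:absorb}
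Let $\rho$ be admissible for $H$ and let $\mu>0$. There are $\alpha,\xi>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/\rho+\mu)n$ and $\alpha(G)\le\alpha n$ has a $\xi$-absorbing set of size at most $\mu n/2$.
\end{lemma}

The other two verify admissibility. We consider three settings:
\begin{itemize}
\item[(a)] $H$ and $\kappa$ are as in Theorem~\ref{thm:main}(i), and $\rho=\Phi_r(\kappa)$;
\item[(b)] $H$ and $\kappa$ are as in Theorem~\ref{thm:main}(ii), and $\rho=\kappa$;
\item[(c)] $H$ is as in Theorem~\ref{thm:multi}, and $\rho=ar_{cr}(H)$.
\end{itemize}

\begin{lemma}\label{lem:A1}
In each of the settings (a)--(c), every $\rho$-dense multigraph satisfies (A1).
\end{lemma}

\begin{lemma}\label{lem:A23}
In each of the settings (a)--(c), every $\rho$-dense multigraph satisfies (A2) and (A3).
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:multi}]
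In each setting $\rho$ is admissible. Choose $1/n\ll\alpha\ll\xi\ll\mu$ with $h\mid n$, and let $G$ satisfy $\delta(G)\ge(1-1/\rho+\mu)n$ and $\alpha(G)\le\alpha n$. Take a $\xi$-absorbing set $A$ from Lemma~\ref{lem:absorb}. Lemma~\ref{lem:almost}, applied to $G-A$ with $\mu/2$, leaves at most $\xi n$ vertices uncovered, and $A$ absorbs them. So $\theta(H)\le1-1/\rho$. The lower bound in Theorem~\ref{thm:multi} is given by Theorem~\ref{thm:old}.
\end{proof}

Theorem~\ref{thm:dich}(ii) and (iii) follow from Theorem~\ref{thm:main}(i) with $\kappa=\max\{ar_{cr}(H),r-\frac12\}$, together with the lower bound in Theorem~\ref{thm:old}.

\subsection{Regularity}\label{sec:reg}

The \emph{density} of a pair of disjoint vertex sets is $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|\le\eps$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. In that case, for each such $Y'$, all but at most $\eps|X|$ vertices of $X$ have at least $(d(X,Y)-\eps)|Y'|$ neighbours in $Y'$.

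\begin{lemma}[Degree form of the regularity lemma, see \cite{KSi}]\label{lem:reg}
For every $\eps>0$ there is $M$ such that, for every $\beta\in[0,1]$ and large $n$, every $n$-vertex graph $G$ has a partition $V_0\cup V_1\cup\dots\cup V_k$ and a spanning subgraph $G'$ with the following properties:
\begin{itemize}
\item $k\le M$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|=m$;
\item $d_{G'}(v)>d_G(v)-(\beta+\eps)n$ for every vertex $v$;
\item in $G'$, the clusters $V_1,\dots,V_k$ are independent, and any two of them form an $\eps$-regular pair of density $0$ or at least $\beta$.
\end{itemize}
\end{lemma}

The \emph{reduced multigraph} $R$ has vertex set $\{1,\dots,k\}$. A pair $xy$ is a double-edge if $d_{G'}(V_x,V_y)\ge\frac12+\beta$, and a single-edge if $\beta\le d_{G'}(V_x,V_y)<\frac12+\beta$. For $v\in V(G)$, let $N_v$ be the set of $x\in V(R)$ such that $v$ has fewer than $\beta m/2$ neighbours in $V_x$.

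\begin{fact}\label{fact}
If $\delta(G)\ge(1-1/\rho+\mu)n$ and $\eps,\beta\le\mu/10$, then $R$ is $\rho$-dense and $|N_v|<k/\rho$ for every $v\in V(G)$.
\end{fact}

\begin{proof}
We have $d_{G'}(V_x,V_y)\le1-c(x,y)+\beta$. Counting the edges of $G'$ at $V_x$ gives $\sum_y(1-c(x,y)+\beta)\ge(1-1/\rho+\mu-\beta-2\eps)k$, so $R$ is $\rho$-dense. Counting the non-neighbours of $v$ gives $|N_v|(1-\beta)m\le(1/\rho-\mu)km/(1-\eps)$, so $|N_v|<k/\rho$.
\end{proof}

\section{Almost perfect tilings}\label{sec:tile}

\subsection{Fractional tilings}

A \emph{frame} in $R$ is a clique $K$ together with a double clique contained in $K$, called its \emph{core}. Its \emph{order} is $|K|$ plus the size of the core. Frames of order $t$ are the $K_t$-embeddable structures of \cite{CHWY,KS}. By shrinking the core or deleting vertices, we can pass to a frame of any smaller order.

A frame of order $2r$ splits into $r$ \emph{bins}: each core vertex is a bin, and the other vertices are paired arbitrarily. Given an optimal acyclic partition of $H$, assign its $r$ parts to the $r$ bins in any order. If a bin has two vertices, divide its part between them by any proper $2$-colouring. The result is a placement.

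Fix reals $a_1\ge\dots\ge a_{r-1}\ge1$ and $p\ge q\ge0$. A \emph{loaded frame} is a frame of order $2r$, split into bins $B_1,\dots,B_r$, with the following mass vector. For $i<r$, the \emph{big} bin $B_i$ has mass $a_i$, spread evenly over its vertices. The \emph{small} bin $B_r$ has mass $p+q$. If it has two vertices, they get $p$ and $q$ in either order. Our key lemma is the following.

\begin{lemma}\label{lem:key}
Suppose that $\frac12\le p+q<1$ and $a_1+p\ge\frac43$, and let $\rho=a_1+\dots+a_{r-1}+p+q$. In every $\rho$-dense multigraph, the all-ones vector is a non-negative linear combination of mass vectors of loaded frames.
\end{lemma}

We prove it, and deduce Lemma~\ref{lem:A1}, in Section~\ref{sec:related}.

\subsection{An embedding lemma}

The next lemma is a form of the embedding lemma of \cite{CHWY}, which rests on a tree-building lemma of Erd\H os, Hajnal, S\'os and Szemer\'edi \cite{EHSS}. We include a proof of the form we need.

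\begin{lemma}\label{lem:embed}
Let $1/n\ll\alpha\ll1/M\ll\eps\ll\eta,\beta,1/h$, and let $G$ and $R$ be as in Section~\ref{sec:reg}, with $\alpha(G)\le\alpha n$. Let $\psi$ be a placement in $R$ of a graph $F$ with at most $h$ vertices. If $U_x\subseteq V_x$ and $|U_x|\ge\eta m$ for all $x$, then $G$ contains a copy of $F$ in which each vertex $a$ lies in $U_{\psi(a)}$.
\end{lemma}

\begin{proof}
We may embed the components one at a time, so assume that $F$ is connected. We embed the fibres in turn, starting with those that span no edge. After each step, every later set $U_y$ is replaced by the common neighbourhood in $U_y$ of the vertices just embedded. We show that each step can keep a positive proportion of $U_y$ depending only on $\beta$ and $h$. Thus all these sets have size at least $\sqrt\eps m$ throughout.

For an independent fibre, choose vertices one at a time, each adjacent to a $\beta/2$ proportion of every later set. This is possible by regularity.

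Now suppose that the fibre over $x$ spans an edge. Extend it to a tree $T$ on the same vertices. All later $y$ form double-edges with $x$. So at least $\eps m$ vertices of $U_x$ have at least $\frac{1+\beta}2|U_y|$ neighbours in every later $U_y$. Any two of them have at least $\beta|U_y|$ common neighbours there. These vertices induce a graph of chromatic number at least $\eps m/(\alpha n)$. It therefore has a subgraph $\Gamma$ of minimum degree at least $8h/\zeta$, where $\zeta=\beta^h/2$.

Choose $u_y\in U_y$ uniformly and independently for all later $y$. Let $\Gamma'$ be the subgraph of $\Gamma$ induced by their common neighbours. Then $\mathbb E\,e(\Gamma')\ge2\zeta e(\Gamma)$, so $e(\Gamma')\ge\zeta e(\Gamma)$ with probability at least $\zeta$. In that event, repeatedly delete from $\Gamma'$ any vertex $v$ whose current degree is below $\zeta d_\Gamma(v)/4$. This leaves a graph $\Gamma''$ with at least $\zeta e(\Gamma)/2$ edges.

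Independently, map $T$ to $\Gamma$ at random. Send one edge to a uniformly random oriented edge, and send each further vertex to a uniformly random neighbour of the image of its parent. Given the event above, this is an embedding into $\Gamma''$ with probability at least $(\zeta/8)^h$. Hence some fixed copy of $T$ lies in $\Gamma'$ with probability at least $\zeta(\zeta/8)^h$. Its common neighbourhood contains at least this proportion of each later $U_y$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:almost}}

\begin{proof}
Choose $1/n\ll\alpha\ll1/M\ll\eps\ll\eta,\beta\ll\mu,\xi,1/h$ and apply Lemma~\ref{lem:reg}. By Fact~\ref{fact} and (A1), there are $t_\psi\ge0$ with $\sum_\psi t_\psi|\psi^{-1}(x)|=1$ for all $x\in V(R)$. For each placement $\psi$ in turn, use Lemma~\ref{lem:embed} to embed $\lfloor(1-\eta)mt_\psi\rfloor$ copies of $H$ on unused vertices. This is possible because each cluster always has at least $\eta m$ unused vertices. There are at most $M^h$ placements, so at most $\eps n+\eta n+hM^h\le\xi n$ vertices remain uncovered.
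\end{proof}

\subsection{Proof of related lemmas}\label{sec:related}

\subsubsection{Two tools}

Given a $\rho$-dense multigraph $R$, form $R^+$ by adding a set $U$ of more than $\rho+2r$ new vertices, each joined by double-edges to all other vertices. Let $\nu_0$ and $\nu_1$ be the vectors of total $\rho$ that are uniform on $V(R)$ and on $U$, respectively.

\begin{lemma}\label{lem:dual}
Let $\mathcal F$ be a finite set of non-negative vectors on $V(R^+)$, each of total $\rho$, with $\nu_1\in\conv\mathcal F$. Suppose that for every $w:V(R^+)\to[0,\infty)$ with $\min w=0$ and $\tau:=\min_{g\in\mathcal F}w\cdot g>0$, there is a non-zero vector $\lambda\ge0$ such that
\[
c(\lambda,g)\ge|\lambda|\qquad\text{for all $g\in\mathcal F$ with $w\cdot g=\tau$.}
\]
Then $\nu_0$ is a convex combination of members of $\mathcal F$ supported on $V(R)$.
\end{lemma}

\begin{proof}
Put $\nu_t=(1-t)\nu_0+t\nu_1$ for $t\in[0,1]$. Then $c(y,\nu_t)<1$ for every $y\in V(R^+)$. Take the least $t$ with $\nu_t\in\conv\mathcal F$. If $t=0$ we are done, since all the vectors are non-negative.

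Suppose that $t>0$. The polytope $\conv\mathcal F$ is defined by finitely many inequalities. One of them, say $w\cdot g\ge\tau$, is tight at $\nu_t$ and fails at $\nu_{t'}$ for all $t'<t$. All our vectors have the same total, so we may add a constant to $w$ and assume that $\min w=0$. Then $\tau>w\cdot\nu_0\ge0$. Since $\nu_t$ is a convex combination of vectors $g\in\mathcal F$ with $w\cdot g=\tau$, the hypothesis gives $c(\lambda,\nu_t)\ge|\lambda|$. This is a contradiction.
\end{proof}

The second tool supplies $\lambda$. Let $\ord(S)$ be the maximum order of a frame inside $S$.

\begin{lemma}\label{lem:lagr}
Let $Z$ be a non-empty set of vertices of a multigraph. There is a non-zero vector $\lambda\ge0$, whose support is a clique $L\subseteq Z$, such that
\begin{itemize}
\item[(i)] $c(x,\lambda)\ge1$ for all $x\in Z$, with equality for $x\in L$; in particular, all $\lambda_x\le1$;
\item[(ii)] $\lambda(S)\le\frac12\ord(S)-\frac16$ for every $S\subseteq L$ that spans a single-edge.
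\end{itemize}
\end{lemma}

\begin{proof}
Minimise $c(\lambda,\lambda)-2|\lambda|$ over non-negative vectors supported in $Z$. The minimum exists because $c(\lambda,\lambda)\ge\sum_x\lambda_x^2$. Choose a minimiser with smallest support $L$. The first-order conditions give (i). If distinct $x,y\in L$ were non-adjacent, the objective would be constant in the direction $\mathbf u_x-\mathbf u_y$, and we could shrink the support. So $L$ is a clique.

For (ii), partition $S$ into groups as follows. Pick a remaining vertex $x$ with largest $\lambda_x$, remove it together with its $d\ge0$ remaining single-edge neighbours, and repeat. The picked vertices form a double clique, so $\ord(S)\ge\sum(d+2)$, where the sum is over the groups. The total weight $u$ of a group satisfies $u\le(d+1)\lambda_x$, and (i) gives $\lambda_x+(u-\lambda_x)/2\le1$. Hence
\[
u\le\frac{2(d+1)}{d+2}=\frac{d+2}2-\frac{d^2}{2(d+2)}.
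\]
Since $S$ spans a single-edge, some group has $d\ge1$, and (ii) follows.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:key}}

\begin{proof}
We apply Lemma~\ref{lem:dual} to the set $\mathcal F$ of mass vectors of loaded frames in $R^+$. Averaging over those inside $U$ gives $\nu_1$. Let $w$ and $\tau$ be as in that lemma. Call $w(x)$ the \emph{weight} of $x$ and $w\cdot g$ the \emph{cost} of $g$. Let $Z=w^{-1}(0)$, and take $\lambda$ and $L$ from Lemma~\ref{lem:lagr}. We first observe that
\begin{equation}\label{eq:obs}
\text{no loaded frame of cost at most $\tau$ has its small bin inside $Z$.}
\end{equation}
Indeed, such a frame has cost $\tau>0$, so some big bin has positive cost. Exchange the roles of this bin and the small bin, putting $p$ on the lighter vertex if there are two. As $p+q<1$, the cost drops below $\tau$, which is impossible.

Fix a loaded frame of cost $\tau$, with mass vector $g$. We must show that $c(\lambda,g)\ge|\lambda|$. This is immediate if $c(y,g)\ge1$ for all $y\in Z$, so assume otherwise.

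\begin{claim}\label{claim:shape}
The small bin consists of a vertex $z_1\in Z$ of mass $p<\frac12$ and a vertex $z_2\notin Z$ of mass $q$. Some big bin lies in $Z$, and so does every big bin with two vertices.
\end{claim}

To prove the claim, take $y\in Z$ with $c(y,g)<1$. Call a vertex $x$ of a big bin a \emph{defect} if $c(x,y)=1$, or if $x$ is in the core and $c(x,y)=\frac12$. Each defect contributes at least $\frac12$ to $c(y,g)$. If there were none, replacing the small bin by $\{y\}$ would contradict \eqref{eq:obs}. So there is exactly one defect $x$, say in $B_i$, and the small bin contributes less than $\frac12$ to $c(y,g)$.

If $B_i=\{x\}$, put $x'=x$; here $c(x,y)=\frac12$ because $g_x\ge1$. Otherwise let $x'$ be the other vertex of $B_i$. In both cases $x'$ is adjacent to $y$, and $B_i$ costs at least $w(x')/2$. For any neighbour $z$ of $y$ in the small bin, we get a new loaded frame by replacing $B_i$ with $\{y\}$ and the small bin with $\{x',z\}$. Call this \emph{switching at $z$}.

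Let $z_1$ be a vertex of least weight in the small bin. If that bin has two vertices, then by minimality we may assume that $z_1$ has mass $p$. Suppose that $y$ is adjacent to $z_1$. Switching at $z_1$, with $p$ on the lighter vertex, gives
\[
\tfrac12(p+q)\big(w(x')+w(z_1)\big)\ge\tfrac12w(x')+(p+q)w(z_1).
\]
Thus $w(x')=w(z_1)=0$, and the new frame contradicts \eqref{eq:obs}. So $y$ is not adjacent to $z_1$.

Since $p+q\ge\frac12$, it follows that the small bin has a second vertex $z_2$, that $y$ is adjacent to $z_2$, and that $p<\frac12$. By \eqref{eq:obs}, $z_2\notin Z$. Switching at $z_2$, with $q$ on $z_2$, gives
\[
p\,w(x')\ge\operatorname{cost}(B_i)+p\,w(z_1)\ge\tfrac12w(x')+p\,w(z_1).
\]
Hence $w(x')=w(z_1)=0$ and $B_i\subseteq Z$. Finally, a vertex of positive weight in a two-vertex big bin could be interchanged with $z_1$, which would lower the cost because $p<\frac12$. This proves Claim~\ref{claim:shape}.

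\medskip
Let $j\ge1$ be the number of big bins inside $Z$. One of them has mass $a_1$, since otherwise exchanging the masses of two big bins lowers the cost. Therefore
\begin{equation}\label{eq:mass}
g(Z)\ge a_1+(j-1)+p\ge j+\max\{\tfrac13,p\}.
\end{equation}
The other big bins are single vertices. They form a double clique $D$ of size $r-1-j$, disjoint from $Z$. Put
\[
L_0=\Big\{y\in L:\sum_{d\in D}c(y,d)=0\Big\},\qquad L_1=\Big\{y\in L:\sum_{d\in D}c(y,d)=\tfrac12\Big\},
\]
and let $N$ be the set of non-neighbours of $z_2$ in $L_0\cup L_1$. By Lemma~\ref{lem:lagr}(i), the vertices of the frame in $Z$ contribute at least $g(Z)$ to $c(\lambda,g)$. Those in $D$ contribute at least $|\lambda|-\lambda(L_0)-\frac12\lambda(L_1)$, and $z_2$ contributes at least $q\lambda(N)$. By \eqref{eq:mass}, it remains to show that
\begin{equation}\label{eq:goal}
E:=\lambda(L_0)+\tfrac12\lambda(L_1)-q\lambda(N)\le j+\max\{\tfrac13,p\}.
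\end{equation}

We have
\begin{equation}\label{eq:ord}
\ord(L_0)+|L_1|\le2j+1.
\end{equation}
Otherwise $L_0\cup L_1$ contains a frame of order $2j+2$ whose core lies in $L_0$. Adding $D$ to its core gives a frame of order $2r$. Load it so that the vertices of $D$ keep their masses. This contradicts \eqref{eq:obs}.

If $L_0$ spans a single-edge, then Lemma~\ref{lem:lagr} and \eqref{eq:ord} give $E\le j+\frac12-\frac16$, as required. So assume that $L_0$ is a double clique. Then $\ord(L_0)=2|L_0|$ and $E\le|L_0|+\frac12|L_1|$, so we may also assume that $2|L_0|+|L_1|=2j+1$. In particular $|L_1|$ is odd. Fix $y\in L_1$. If $y$ has a single-edge to some $x\in L_0$, then $\lambda_x+\frac12\lambda_y\le1$, and so $E\le j$. If $N\ne\emptyset$, then $E\le j+\frac12-q\le j+p$, because $q<\frac12$ and all entries of $\lambda$ are at most $1$.

In the remaining case, $L_0\cup\{y\}$ is a double clique and $z_2$ is adjacent to all of $L_0\cup L_1$. Let $d$ be the unique vertex of $D$ with $c(y,d)=\frac12$. The clique $L_0\cup L_1\cup D\cup\{z_2\}$, with core $L_0\cup\{y\}\cup(D\setminus\{d\})$, is a frame of order $2j+2+2|D|=2r$. Take $\{d,z_2\}$ as its small bin, with $p$ on $d$, and let the vertices of $D\setminus\{d\}$ keep their masses. All other bins lie in $Z$. The cost is $\tau-(g_d-p)w(d)<\tau$, so this case cannot occur. This proves \eqref{eq:goal} and the lemma.
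\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:A1}}

\begin{proof}
\emph{Setting (a).} Put $a_1=\rho/\kappa$ and $a_i=1$ for $2\le i<r$, and put $p=q=\frac12(\rho-a_1-r+2)$. If $\kappa\ge r-\frac13$, then $a_1=1$ and $p+q=\kappa-r+1\in[\frac23,1)$. Otherwise $a_1=(r+\frac23)/(\kappa+1)\in(1,\frac{16}{15}]$ and $\rho+a_1=r+\frac23$. Then $a_1+p=\frac43$ and $p+q\in[\frac8{15},\frac23)$. In both cases Lemma~\ref{lem:key} applies, and it remains to express each loaded frame by loads.

Fix the bins, and an optimal acyclic partition with a part of size $\sigma(H)$. Put this part in $B_i$. Average over all assignments of the other parts, and over both orientations of each two-vertex bin. This gives mass $\sigma(H)$ on $B_i$ and $\omega:=h/ar_{cr}(H)$ on each other bin, spread evenly within bins. The convex hull of these $r$ vectors consists of all evenly spread vectors of total $h$ with at most $\omega$ on each bin. The mass vector of our loaded frame, multiplied by $h/\rho$, is of this form, since $a_1h/\rho=h/\kappa\le\omega$.

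\medskip
\emph{Setting (b).} Put $\omega=h/\kappa=(h-|T|)/(r-1)$. Partition $T$ into independent sets of sizes $p\omega\ge q\omega$ with $p\ge\frac13$, and put $a_i=1$ for all $i<r$. Then $p+q=\kappa-r+1\in[\frac12,1)$, so Lemma~\ref{lem:key} applies. Placing $T$ in the small bin and averaging over the other parts as above gives $\omega$ times the mass vector of any given loaded frame.

\medskip
\emph{Setting (c).} Let the classes have sizes $n_1\ge\dots\ge n_r\ge r$, and let $b$ be the average of $n_1,\dots,n_{r-1}$. An induced forest has at most one vertex outside some class. So the largest number of vertices covered by $r-1$ induced forests is $(r-1)(b+1)<h$. It follows that $ar(H)=r$ and $\rho=h/(b+1)$.

A \emph{configuration} consists of a clique $x_1,\dots,x_r$ in $R^+$ and a double clique $D\subseteq\{x_1,\dots,x_{r-1}\}$. For $i<r$, give $x_i$ mass $b+1$ if $x_i\in D$, and mass $b$ otherwise. Give $x_r$ mass $n_r-|D|\ge1$. This vector is an average of loads: send the first $r-1$ classes to $x_1,\dots,x_{r-1}$ in any order, one vertex of the last class to each member of $D$, and the rest to $x_r$. Let $\mathcal F$ consist of these vectors divided by $b+1$. By symmetry, $\nu_1\in\conv\mathcal F$. We verify the hypothesis of Lemma~\ref{lem:dual} with $\lambda=\mathbf u_y$, where $w(y)=0$.

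Take a configuration of minimum cost. We claim that $w(x_r)>0$. Otherwise $w(x_i)>0$ for some $i<r$. Interchange the roles of $x_i$ and $x_r$, and replace $D$ by $D\setminus\{x_i\}$, or by $\{x_r\}$ if that set is empty. The mass of $x_i$ drops to at most $b-1$, and no other mass changes except that of $x_r$. This contradicts minimality.

It follows that $y$ is non-adjacent to some $x_i$ with $i<r$, since otherwise $y$ could replace $x_r$. Suppose that $c(y,g)<1$, where $g\in\mathcal F$ corresponds to our configuration. Then $x_i\notin D$, the vertex $y$ is adjacent to $x_r$, and $y$ has a double-edge to every $x_j$ with $j\ne i,r$. Replace $x_i$ by $y$ and add $y$ to $D$. This reduces the mass of $x_r$ and lowers the cost, a contradiction.
\end{proof}

\section{Absorbing}\label{sec:abs}

\subsection{Proof of Lemma~\ref{lem:absorb}}

We use the following result of Nenadov and Pehova.

\begin{lemma}[{\cite[Lemma 2.2]{NP}}]\label{lem:NP}
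For $h,t\in\mathbb N$ and $\gamma>0$ there is $\xi>0$ such that the following holds for every $h$-vertex graph $H$ and large $n$. If every $h$-set in an $n$-vertex graph $G$ has at least $\gamma n$ vertex-disjoint $(H,t)$-absorbers, then $G$ has a $\xi$-absorbing set of size at most $\gamma n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Choose $1/n\ll\alpha\ll\gamma\ll1/\ell\ll1/M\ll\eps\ll\beta\ll\mu,1/h$ with $\ell\in\mathbb N$, and apply Lemma~\ref{lem:reg}. Say that $v\in V(G)$ has \emph{type} $x$ if some pivot at $x$ has a link that avoids $N_v$. By Fact~\ref{fact} and (A2), every vertex has at least one type. There is a pivot at each $x$, and its link consists of neighbours of $x$. So all but at most $h\eps m$ vertices of $V_x$ have type $x$.

Let $u,v$ be distinct vertices of type $x$, and let $W$ be a set of at most $\sqrt\gamma n$ vertices. We claim that there is a \emph{connector} for $u,v$ avoiding $W$: a set $C$ of $2h-1$ other vertices such that $G[C\cup\{u\}]$ and $G[C\cup\{v\}]$ both have $H$-factors. Let $(\psi,a)$ be a pivot witnessing the type of $u$. All but at most $h\eps m$ vertices $z\in V_x$ have at least $\beta^2m/4$ common neighbours with $u$ in each cluster of its link. Choose $z\notin W\cup\{u,v\}$ with this property and the corresponding one for $v$. Apply Lemma~\ref{lem:embed} to the restriction of $\psi$ to $H-a$, using these common neighbourhoods in the clusters of the link. We get an $(h-1)$-set $C_u$, avoiding $W\cup\{u,v,z\}$, which forms a copy of $H$ with each of $u$ and $z$. Find $C_v$ in the same way, disjoint from $C_u$. Then $C_u\cup C_v\cup\{z\}$ is a connector.

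Now let $S$ be an $h$-set. Choose a type for each of its vertices, and let $\mathbf s\in\mathbb Z^{V(R)}$ count these types. Every load has total $h=|\mathbf s|$, so $\mathbf s\in\Lambda$ by (A3). Thus there are multisets $\mathcal P,\mathcal Q$ of placements such that $\mathbf s$ plus the total load of $\mathcal P$ equals the total load of $\mathcal Q$. There are only finitely many pairs $(R,\mathbf s)$ with $k\le M$. So, after adding the same placements to both multisets, we may assume that $|\mathcal Q|=\ell$ and $|\mathcal P|=\ell-1$.

By Lemma~\ref{lem:embed}, realise all these placements as disjoint copies of $H$ outside $S$, using in each $V_x$ only vertices of type $x$. Let $P$ and $Q$ be the resulting vertex sets. There is a bijection from $P\cup S$ to $Q$ that pairs vertices with a common type. Choose connectors for these $\ell h$ pairs, disjoint from each other and from $P\cup Q\cup S$. Let $A_S$ be the union of $P$, $Q$ and the connectors.

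We can tile $A_S$ using the copies on $P$ and each connector together with its vertex in $Q$. We can tile $A_S\cup S$ using the copies on $Q$ and each connector together with its vertex in $P\cup S$. So $A_S$ is an $(H,t)$-absorber, where $t=2\ell h+\ell-1$. The construction can avoid any $\sqrt\gamma n/2$ vertices, so we obtain $\gamma n$ disjoint absorbers greedily. Lemma~\ref{lem:NP} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:A23}}

We need a way to extend frames; compare \cite[Lemma 3.7]{KS}. The \emph{standard vector} $g$ of a frame has entry $1$ on the core and $\frac12$ on the other vertices of the frame. If the frame has order $t\ge1$ and lies in a $\rho$-dense multigraph on $k$ vertices, then
\begin{equation}\label{eq:sum}
\sum_yc(y,g)<\frac{tk}{2\rho}.
\end{equation}

\begin{lemma}\label{lem:aug}
Let $K$ be a frame of order $t$ with standard vector $g$. If $c(y,g)<1$, then $K\cup\{y\}$ contains a frame of order $t+1$ whose core contains the core of $K$.
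\end{lemma}

\begin{proof}
If $y$ is adjacent to all of $K$, add it outside the core. Otherwise $y$ is non-adjacent to exactly one $x\in K$, possibly $x=y$. This vertex is outside the core, and $y$ has a double-edge to every core vertex. Delete $x$ and add $y$ to the core.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A23}]
Let $\varphi(x)$ be the class of $\mathbf u_x$ in $\mathbb Z^{V(R)}/\Lambda$. Then $\sum_{v\in V(H)}\varphi(\psi(v))=0$ for every placement $\psi$, and (A3) says that $\varphi$ is constant.

We start with setting (c), where $\rho>r-1\ge2$. Each vertex has fewer than $k/\rho$ non-neighbours, and $r-1$ sets of size less than $k/\rho$ cannot cover $V(R)$. So $R$ is connected, every smaller clique extends to an $r$-clique, and every set $N$ as in (A2) is avoided by some $(r-1)$-clique. Mapping the classes of $H$ to suitable $r$-cliques gives (A2). In such a placement we may move one vertex from $x$ to any other vertex $y$ of the clique, which shows that $\varphi(x)=\varphi(y)$. Thus $\varphi$ agrees on the ends of every edge, and (A3) follows.

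In settings (a) and (b), $H$ is flexible and $\rho\ge r-\frac12$. Fix an optimal acyclic partition in which a vertex $a$ has no neighbour in its own part $T_a$. By \eqref{eq:sum} and Lemma~\ref{lem:aug}, every frame of order less than $2r$ can be extended. So each vertex, and each double-edge, lies in the core of a frame of order $2r$.

\medskip
\emph{Proof of (A2).} Placing $T_a$ on a core vertex $x$ gives a pivot at $x$. Now let $|N|<k/\rho$. It suffices to find a frame of order $2r$ with at most one vertex in $N$, since we can then place $T_a$ so that all other bins avoid $N$.

Take a frame avoiding $N$ of maximum order $t$, with standard vector $g$. If $t\ge2r-1$, we are done after at most one extension. Suppose that $t\le2r-2$. By Lemma~\ref{lem:aug}, $c(y,g)\ge1$ for all $y\notin N$. So \eqref{eq:sum} gives $\rho-1<t/2$, and hence $t=2r-2$. If also $c(y,g)\ge\frac12$ for all $y\in N$, then \eqref{eq:sum} gives $\rho-\frac12<r-1$, which is false. So some $y$ has $c(y,g)<\frac12$. This vertex is adjacent to the whole frame and has double-edges to its core. Adding it to the core gives the required frame.

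\medskip
\emph{Proof of (A3).} We first show that $\varphi$ is constant on every frame of order $2r$. If $\{x,x'\}$ is a bin, place $T_a$ there. The vertex $a$ can go to either $x$ or $x'$, so $\varphi(x)=\varphi(x')$. Now let $\Delta$ be the difference of the values of $\varphi$ on two bins. Placing two parts $T,T'$ of any optimal acyclic partition in these bins, in both orders, gives $(|T|-|T'|)\Delta=0$. Hence $\hcf_1(H)\Delta=0$. For $r\ge3$ this means that $\Delta=0$. For $r=2$ it gives $2\Delta=0$. In this case $H$ has a component of odd order, and interchanging the bins for that component alone shows that an odd multiple of $\Delta$ vanishes. So again $\Delta=0$.

If $r=2$, let $\Delta$ be the difference of the values on two frames of order $4$. Moving a component $C$ from one frame to the other gives $|C|\Delta=0$. As $\hcf_2(H)=1$, we get $\Delta=0$, so $\varphi$ is constant.

Finally, let $r\ge3$ and suppose that $\varphi$ is not constant. Let $A$ be a non-empty level set of $\varphi$ with $|A|\le k/2$. Every frame of order $2r$ that meets $A$ lies inside $A$. In particular, no double-edge leaves $A$. Take a frame in $A$ of maximum order $t\ge2r$, with standard vector $g$. By Lemma~\ref{lem:aug}, $c(y,g)\ge1$ for $y\in A$. If $y\notin A$, then its neighbours in the frame have total mass at most $r-1$, since otherwise $y$ would lie in a frame of order $2r$ that meets $A$. All these edges are single, so $c(y,g)\ge(t-r+1)/2\ge1$. Now \eqref{eq:sum} gives
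\[
\frac{tk}{2\rho}>\frac k2\Big(1+\frac{t-r+1}2\Big),\qquad\text{that is,}\qquad t\Big(\frac12-\frac1\rho\Big)<\frac{r-3}2.
\]
But $t(\frac12-\frac1\rho)\ge r-\frac{2r}{r-1/2}\ge r-\frac{12}5>\frac{r-3}2$. This contradiction proves (A3).
\end{proof}

\end{document}
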